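# Conformal Ricci flow from degenerate metrics of constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Qing and Zheng proved short-time existence for the conformal Ricci flow on a closed manifold, assuming that the pressure operator is invertible. We prove existence theorems without this assumption. A weak flow starts from every metric of odd multiplicity as a solution of the Yamabe equation; invertibility means multiplicity one. A weak flow also starts from every non-static strict local Yamabe minimizer of positive scalar curvature, however degenerate. Unless an explicit vector lies in a lower-dimensional cone, we determine the exact number of classical flows. Finally, every closed manifold of dimension at least three that admits positive scalar curvature carries initial metrics with no flow, and others with exactly two classical flows.

## 1. Introduction

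Let $M$ be closed and connected, of dimension $n\ge3$, and let $g_0$ be a smooth metric of constant scalar curvature $s$. Write $E_g$ for the trace-free Ricci tensor and $L_g=-(n-1)\Delta_g-s$. Fischer's conformal Ricci flow is
$$\partial_tg=-2E_g-2pg,\qquad R_g=s. \tag{1}$$
Differentiating the constraint gives the pressure equation $L_gp=|E_g|^2$.

### Known results

Fischer [F] proved short-time existence and uniqueness for $s<0$. Lu, Qing and Zheng [LQZ1, Theorem 1.1] proved existence whenever $L_{g_0}$ is invertible. They also showed that if, in addition, $g_0$ is the only Yamabe minimizer in its class, then the flow initially consists of Yamabe minimizers and increases the Yamabe constant [LQZ1, Theorem 1.2].

Later work includes an energy proof of uniqueness for $s<0$ [B], and existence on asymptotically hyperbolic manifolds together with Shi-type estimates [LQZ2]. To my knowledge, [LQZ1] remains the best existence theorem on closed manifolds, and the case $\ker L_{g_0}\ne0$ with $s>0$ has not been treated.

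### Notions of solution

Let $K=\ker L_{g_0}$, let $\Pi$ be the $L^2$ projection onto $K$, and put
$$b=-2\,\Pi\big(|E_{g_0}|^2\big).$$
If $b\neq0$, the pressure equation is unsolvable at $t=0$, so no solution is smooth up to $t=0$. We therefore eliminate the pressure, as one does for the Navier–Stokes equations.

Every metric can be written uniquely as
$$g=u^{4/(n-2)}\gamma_h,\qquad \gamma_h=g_0(e^h\cdot,\cdot),$$
with $u>0$ and $h$ symmetric and trace-free for $g_0$. The pointwise map $g\mapsto h=\mathsf h(g)$ records the conformal class, and $\ker d\mathsf h_g=\mathbb Rg$. So (1) says that $R_g=s$ and $\partial_t\mathsf h(g)=d\mathsf h_g(-2\mathrm{Ric}_g)$.

**Definition.** A *weak flow* from $g_0$ is a measurable family of smooth metrics $g(t)$, $0\le t<T$, with $g$ and $g^{-1}$ bounded in every $C^l$, such that:

- $R_{g(t)}=s$ for every $t$;
- $g(t)\to g(0)=g_0$ in $C^\infty$ as $t\to0$;
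- $\mathsf h(g(t))=\int_0^td\mathsf h_{g(\tau)}(-2\mathrm{Ric}_{g(\tau)})\,d\tau$.

A *classical flow* is a weak flow that is smooth on $M\times(0,T)$. It solves (1) there in the usual sense. We identify flows that agree for small $t$.

### The reduced Yamabe equation

Put $a=\frac{4(n-1)}{n-2}$, $q=\frac{n+2}{n-2}$ and
$$F(h,u)=-a\Delta_{\gamma_h}u+R_{\gamma_h}u-su^q=u^q(R_g-s).$$
Then $D_uF(0,1)=\frac4{n-2}L_{g_0}$. For small $h$ and small $y\in K$, the implicit function theorem gives a unique $u=u(h,y)$ near $1$ with $\Pi(u-1)=y$ and $F(h,u)\in K$. Set
$$G(h,y)=F(h,u(h,y)),\qquad \Phi=G(0,\cdot).$$
This is the usual Lyapunov–Schmidt reduction (compare [CCR]). The germ $\Phi:(K,0)\to(K,0)$ is analytic, and
$$\Phi(y)=-\tfrac{2(n+2)s}{(n-2)^2}\,\Pi(y^2)+O(|y|^3). \tag{2}$$

The *multiplicity* of $g_0$ is $\mu=\dim\mathbb R\{y\}/(\Phi_1,\dots,\Phi_{\dim K})$. If $0$ is an isolated zero of $\Phi$, let $\deg g_0$ be its local Brouwer degree. When $K=0$, both numbers equal $1$. By (2), **$L_{g_0}$ is invertible exactly when $\mu=1$.**

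The metric $g_0$ is *static* if
$$S\phi:=\nabla^2\phi-(\Delta\phi)g_0-\phi\,\mathrm{Ric}$$
vanishes for some $\phi\not\equiv0$. Since $\operatorname{tr}S\phi=L_{g_0}\phi$, invertibility implies that $g_0$ is not static.

Let $Q(g)=\mathrm{Vol}(g)^{(2-n)/n}\int R_g\,dv_g$ be the Yamabe quotient, and let $Y$ be its infimum over a conformal class. Call $g_0$ a *strict local minimizer* if $Q(u^{4/(n-2)}g_0)>Q(g_0)$ for all nonconstant $u$ that are $C^2$-close to $1$.

### New results

**Theorem 1 (existence).** A weak flow from $g_0$ exists in each of the following cases.

**(a)** $\mu<\infty$ and $\deg g_0\neq0$. This holds whenever $\mu$ is odd. The flow can be taken right-continuous in $C^\infty$ at every time.

**(b)** $s>0$ and $g_0$ is a non-static strict local minimizer, of finite or infinite multiplicity. If moreover $g_0$ is the only Yamabe minimizer in its class up to scaling, the flow can be chosen so that every $g(t)$ is a Yamabe minimizer. Then $Y([g(t)])$ is Lipschitz and
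$$\frac d{dt}Y([g(t)])=2\,\mathrm{Vol}(g)^{(2-n)/n}\int|E_g|^2dv_g\quad\text{for a.e. }t.$$
In particular, $Y$ increases strictly for a short time unless $g_0$ is Einstein.

Call $\beta\in K$ *regular* if the following holds: whenever $y_i\to0$, $t_i\to0^+$ and $\Phi(y_i)/t_i\to\beta$, the map $D\Phi(y_i)$ is invertible for large $i$ and $t_i\|D\Phi(y_i)^{-1}\|\to0$. This condition is modelled on the theory of asymptotic critical values [KOS].

**Theorem 2 (exact count of classical flows).**

**(i)** For every $g_0$, the non-regular vectors form a subanalytic cone $\Sigma\subset K$ of dimension less than $\dim K$. It is empty if $K=0$, and equals $\{0\}$ if $\dim K=1$.

**(ii)** Suppose $b\notin\Sigma$. Then $\Phi(y)=tb$ has a finite number $N\geq 0$ of continuous solution branches tending to $0$ as $t\to0^+$, and there are exactly $N$ classical flows from $g_0$. If $N\le1$, there are no other weak flows. We have $N\ge|\deg g_0|$ whenever the degree is defined, and $N\ge1$ if $s>0$ and $g_0$ is a strict local minimizer.

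**(iii)** Suppose $\Phi=P+O(|y|^{k+1})$, where $P$ is homogeneous of degree $k\ge2$ and $P^{-1}(0)=\{0\}$. If $b$ is a regular value of $P$, then $b\notin\Sigma$, and the classical flows correspond bijectively to the roots of $P(\psi)=b$, through
$$g(t)=\Big(1+\tfrac4{n-2}\,t^{1/k}\psi\Big)g_0+O(t^{2/k})\quad\text{in }C^2 .$$

For smooth data, the existence theorem of [LQZ1] on closed manifolds is the case $K=0$. If $K=\mathbb R\phi$ and $\int\phi|E_{g_0}|^2\neq0$, Theorem 2 and (2) give a complete answer:

| Multiplicity | Flows from $g_0$ |
|---|---|
| $\mu$ odd | exactly one weak flow, and it is classical |
| $\mu$ even | exactly two classical flows, or no weak flow |
| $\mu=\infty$ | no weak flow |

For $\mu=2$, there are two classical flows precisely when $\int\phi^3\cdot\int\phi|E_{g_0}|^2>0$.

**Theorem 3 (sharpness).** Suppose $M$ admits positive scalar curvature. Then $M$ carries a metric with constant $s>0$ and $\mu=2$ from which no weak flow starts. It carries another such metric from which exactly two classical flows start.

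On $\mathbb{RP}^n\#\mathbb{RP}^n$ there is a metric with constant $s>0$, $\mu=3$ and $b\ne0$. Its unique flow is classical and leaves it at the rate $t^{1/3}$.

Thus existence and uniqueness both fail at the first multiplicity not covered by Theorem 1(a). When $b\in\Sigma$, I do not determine whether the flows of Theorem 1 can be chosen classical. Their conformal class is Lipschitz in time, but the construction allows the conformal factor to jump at positive times.

## 2. Reduction to a system on $K$

From now on $\nabla$, integrals and norms refer to $g_0$ unless indicated otherwise. Write $\|\cdot\|_l$ for the $H^l$ norm, and fix an integer $m>n/2+4$.

For $l\ge m-2$, the map $F:H^l\times H^l\to H^{l-2}$ is analytic near $(0,1)$. Hence $u$ and $G$ are analytic near the origin of $H^l\times K$, and extend holomorphically to the complexified spaces. We work on
$$\mathcal U=\{\|h\|_m\le r,\ |y|\le r\}.$$
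Here $r$ is so small that these maps and their first two derivatives are bounded on $\mathcal U$, for both $l=m$ and $l=m-2$. Write $g(h,y)=u(h,y)^{4/(n-2)}\gamma_h$. The metrics near $g_0$ with scalar curvature $s$ are exactly the $g(h,y)$ with $G(h,y)=0$.

We have $a\Delta_{\gamma_h}u=R_{\gamma_h}u-su^q-G$, and $G$ lies in a bounded subset of $K\subset C^\infty$. Elliptic estimates and Moser's product estimates give, by induction on $l$,
$$\|u(h,y)\|_l\le C_l(1+\|h\|_l)\quad\text{on }\mathcal U,\qquad l\ge m. \tag{3}$$
By elliptic regularity, the implicit function theorem also applies in $H^l$ at each point of $\mathcal U$ with $h\in H^l$. So $u$ is smooth there as a map into $H^l$.

Let $W(g)^k=g^{ij}(\Gamma(g)-\Gamma(g_0))^k_{ij}$ be DeTurck's vector field, as in [LQZ1]. Define
$$X(h,y)=d\mathsf h_g\big(-2\mathrm{Ric}_g+\mathcal L_{W(g)}g\big),\qquad g=g(h,y).$$
The expression in parentheses equals $g^{ij}\nabla_i\nabla_jg$ plus terms of order at most one. The chain rule gives
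$$\nabla_i\nabla_jh=d\mathsf h_g(\nabla_i\nabla_jg)+d^2\mathsf h_g(\nabla_ig,\nabla_jg).$$
Therefore
$$X(h,y)=A^{ij}\nabla_i\nabla_jh+B,$$
where $A=g^{-1}$ and $B$ is a smooth pointwise function of $h,u,\nabla h,\nabla u$. In particular, no second derivatives of $u$ occur.

After decreasing $r$, the maps $A,B,X$ are analytic, bounded and Lipschitz from $\mathcal U$ to $H^m,H^{m-1},H^{m-2}$ respectively. By (3), $\|A\|_l+\|B\|_{l-1}\le C_l(1+\|h\|_l)$.

**Lemma 4.** There is $T_0>0$ with the following property. For $T\le T_0$ and every measurable $y:[0,T]\to K$ with $|y|\le r$, the problem
$$\partial_th=X(h,y),\qquad h(0)=0$$
has a unique solution $h=h[y]$ that satisfies $\|h\|_m\le r$ and is bounded in every $H^l$. With constants independent of $y$, $\tilde y$ and $T$,
$$\|\partial_th[y]\|_l\le C_l,\qquad \|h[y](t)-h[\tilde y](t)\|_m^2\le C\int_0^t|y-\tilde y|^2. \tag{4}$$

*Proof.* Consider the linear equation $\partial_tw=A^{ij}\nabla_i\nabla_jw+e$, $w(0)=0$. Suppose $A$ is uniformly positive, and $A,e$ are measurable in time and bounded in each $H^l$. Linear $L^2$ theory gives a unique solution, smooth in space. Integrating by parts once and using the commutator estimate gives
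$$\tfrac d{dt}\|w\|_l^2\le C_l\big(\|w\|_l^2+\|A\|_l^2\|w\|_{C^2}^2+\|e\|_{l-1}^2\big). \tag{5}$$
The constant depends on $A$ only through its ellipticity and its $C^1$ norm.

Set $h_0=0$, and let $h_{j+1}$ solve the linear equation with $A=A(h_j,y)$ and $e=B(h_j,y)$. By (5) with $l=m$, all iterates satisfy $\|h_j\|_m\le r$ on a fixed interval $[0,T_0]$. For general $l$, (5) then gives
$$\tfrac d{dt}\|h_{j+1}\|_l^2\le C_l\big(1+\|h_{j+1}\|_l^2+\|h_j\|_l^2\big).$$
By induction, $1+\|h_j\|_l^2\le e^{2C_lt}$.

The difference $h_{j+1}-h_j$ solves a linear equation with $\|e\|_{m-1}\le C\|h_j-h_{j-1}\|_m$. So
$$\|(h_{j+1}-h_j)(t)\|_m^2\le C\int_0^t\|h_j-h_{j-1}\|_m^2 .$$
The iterates therefore converge in $H^m$, and by interpolation in every $H^l$. The equation gives the bound on $\partial_t h$. For the difference of two solutions we have $\|e\|_{m-1}\le C(\|h-\tilde h\|_m+|y-\tilde y|)$. Gronwall's inequality gives uniqueness and the second estimate in (4). ∎

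**Proposition 5.** Weak flows from $g_0$ correspond bijectively to germs of measurable functions $y$ with $y(t)\to y(0)=0$ and
$$G(h[y](t),y(t))=0\quad\text{for all }t. \tag{6}$$
The flow is $g(t)=\varphi_t^*\,g(h[y](t),y(t))$, where the diffeomorphisms $\varphi_t$ are Lipschitz in $t$ in every $C^l$, and $\varphi_0=\mathrm{id}$. Continuity and right-continuity in time are preserved in both directions.

*Proof.* Given $y$, put $\hat g=g(h[y],y)$. Its scalar curvature is $s$. Its conformal class is Lipschitz in time, with velocity represented by $-2\mathrm{Ric}_{\hat g}+\mathcal L_{W(\hat g)}\hat g$. Solve the Carathéodory equation $\partial_t\varphi_t=-W(\hat g)\circ\varphi_t$, $\varphi_0=\mathrm{id}$. By the chain rule in the bundle of conformal structures, the class of $g=\varphi_t^*\hat g$ has velocity represented by $-2\mathrm{Ric}_g$. So $g$ is a weak flow.

Conversely, given a weak flow $g$, solve the harmonic map heat flow $\partial_t\varphi=\Delta_{g(t),g_0}\varphi$, $\varphi_0=\mathrm{id}$. In terms of $\varphi=\exp\zeta$ it reads
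$$\partial_t\zeta=g^{ij}\nabla_i\nabla_j\zeta+B'(t,x,\zeta,\nabla\zeta).$$
Here $B'$ is measurable in $t$, and smooth in the other variables uniformly in $t$. The iteration of Lemma 4 gives a unique short-time solution. It is Lipschitz in time in every $C^l$, and so consists of diffeomorphisms for small $t$.

Put $\hat g=(\varphi_t)_*g$. The identity $\Delta_{g,g_0}\varphi=-W(\hat g)\circ\varphi$ reverses the computation above. Since $\hat g(t)\to g_0$ and $R_{\hat g}=s$, for small $t$ we have $\hat g=g(h,y)$ with $G(h,y)=0$ and $\partial_th=X(h,y)$.

Uniqueness for the two equations for $\varphi$ shows that the constructions are mutually inverse. The continuity statements follow from (3) and interpolation. ∎

The linearization of scalar curvature at $g_0$ is
$$DR(\kappa)=-\Delta\operatorname{tr}\kappa+\operatorname{div}\operatorname{div}\kappa-\langle\mathrm{Ric},\kappa\rangle,$$
and its adjoint is $S$. Since $X(0,0)=-2E_{g_0}$ is trace-free and divergence-free,
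$$D_hG(0,0)\kappa=\Pi\,DR(\kappa),\qquad D_hG(0,0)X(0,0)=-b. \tag{7}$$

## 3. Proof of Theorem 1(a)

We use two standard facts [AGV, §5]. First, $\mu<\infty$ exactly when $0$ is an isolated zero of the complexification of $\Phi$. Second, a small regular value then has exactly $\mu$ small complex preimages. For a generic real value, the non-real preimages occur in conjugate pairs. Hence $\deg g_0\equiv\mu\pmod2$, and odd multiplicity implies nonzero degree.

**Step 1: zeros that persist.** Choose a small $\rho$ such that $0$ is the only zero of $\Phi$ in the closed complex ball of radius $\rho$. Choose $\delta$ so small that, for $h\in D=\{\|h\|_m\le\delta\}$, the map $G(h,\cdot)$ has no zero on the boundary of that ball. Its zeros in the ball form a compact analytic set, and so are finite in number. Its degree on the real ball is $\deg g_0\neq0$.

Let $\mathcal Z(h)$ be the set of real zeros in the ball that have nonzero local degree. This set is finite and nonempty, and $\mathcal Z(0)=\{0\}$.

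The set-valued map $\mathcal Z$ is lower semicontinuous. Indeed, let $y\in\mathcal Z(h)$ and fix a small ball about $y$. For $h'$ near $h$, the map $G(h',\cdot)$ has nonzero degree on this ball, so the ball meets $\mathcal Z(h')$.

Let $\Lambda=C_{m+1}$ from (4), and take $T\le\min(T_0,\delta/\Lambda)$. Let $\mathcal C$ be the set of paths $h$ on $[0,T]$ with $h(0)=0$ that are $\Lambda$-Lipschitz in $H^{m+1}$. It is a compact convex subset of $C([0,T];H^m)$, and its paths lie in $D$.

**Step 2: a selection.** We use Bressan's idea of directionally continuous selections (see [BC]). A *cone* is a subset of $[0,T]\times D$ of the form
$$\{(t,x):\ t_0+\|x-x_0\|_m/(2\Lambda)\le t<t_1\}.$$
Every point has a neighbourhood base consisting of cones. A *piece* is a finite Boolean combination of cones.

For $h\in\mathcal C$, the function $t-\|h(t)-x_0\|_m/(2\Lambda)$ is continuous and strictly increasing. Consequently, for every piece $\mathcal P$:

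1. $1_{\mathcal P}(t,h(t))$ is right-continuous in $t$.
2. If $h_i\to h$ in $\mathcal C$, then $1_{\mathcal P}(t,h_i(t))\to1_{\mathcal P}(t,h(t))$ for all but finitely many $t$.

We construct maps $\sigma_j:[0,T]\times D\to K$, each constant on the members of a countable partition into pieces, such that
$$\operatorname{dist}(\sigma_j(t,x),\mathcal Z(x))<2^{-j}\rho,\qquad|\sigma_{j+1}-\sigma_j|<2^{-j}\rho .$$
Start with $\sigma_0=0$. Suppose $\sigma_j=c$ on a piece $\mathcal P$. For each $(t,x)\in\mathcal P$, choose $c'\in\mathcal Z(x)$ with $|c'-c|<2^{-j}\rho$. By lower semicontinuity, $\operatorname{dist}(c',\mathcal Z(\cdot))<2^{-j-1}\rho$ on some cone neighbourhood of $(t,x)$. By separability, countably many such cones $\Gamma_i$ cover $\mathcal P$. On $(\mathcal P\cap\Gamma_i)\setminus\bigcup_{i'<i}\Gamma_{i'}$, let $\sigma_{j+1}$ be the value $c'$ belonging to $\Gamma_i$.

The uniform limit $\sigma$ satisfies $\sigma(t,x)\in\mathcal Z(x)$. By property 1 and uniform convergence, $y_h(t)=\sigma(t,h(t))$ is right-continuous. By property 2, $h_i\to h$ implies $y_{h_i}\to y_h$ outside a countable set, and hence in $L^2$.

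**Step 3: a fixed point.** By (4), $h\mapsto h[y_h]$ is a continuous map of $\mathcal C$ to itself. Schauder's theorem gives a fixed point $h$. Then $y_h$ is right-continuous, satisfies $y_h(0)=0$, and solves (6). Proposition 5 completes the proof. ∎

## 4. Proof of Theorem 1(b)

Put
$$J(g)=\tfrac12\int R_g\,dv_g-\tfrac{(n-2)s}{2n}\mathrm{Vol}(g),\qquad f(h,y)=J(g(h,y)).$$
Since $dv_{\gamma_h}=dv_{g_0}$, the $L^2$ gradient of $J$ in the variable $u$ is $F$. Hence $\nabla_yf=G$. For any metric with $\int R_g\,dv_g=s\,\mathrm{Vol}(g)$,
$$J(g)=\tfrac sn\mathrm{Vol}(g)=\tfrac sn\big(Q(g)/s\big)^{n/2}. \tag{8}$$

**Step 1: $f(0,\cdot)$ has a strict local minimum at $0$.** Let $y\ne0$ be small and $u=u(0,y)$. In this step we regard $J$ as a function of the conformal factor.

Constants are orthogonal to $K$, so $c\mapsto J(u+c)$ is critical at $c=0$. Its second derivative is close to $-\frac{4s}{n-2}\mathrm{Vol}(g_0)<0$. Hence $f(0,y)\ge J(u+c)$ for $c$ in a fixed small interval.

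By the implicit function theorem, there is a small $c$ such that $v=u+c$ satisfies $\int vF(0,v)=0$; the relevant $c$-derivative is the same nonzero number. Thus (8) applies to $v$. Also $v$ is nonconstant, because $\Pi v=y$. Strict local minimality gives $f(0,y)\ge J(v)>J(1)=f(0,0)$.

**Step 2: a monotonicity inequality.** Let $\xi(h,y)=D_hf(h,y)\in(H^{m-2})^*$. We claim that there are $c,\rho>0$ such that
$$\big(\xi(h,y)-\xi(h,z)\big)\big[X(h,y)-X(h,z)\big]\le-c|y-z|^2 \tag{9}$$
whenever $\|h\|_m,|y|,|z|\le\rho$.

Let $\phi\in K$. The tensor $S\phi$ is trace-free. It is also divergence-free, since $\operatorname{div}S\phi=-\frac12\phi\,dR=0$. It is therefore $L^2$-orthogonal to Lie derivatives of $g_0$, including Hessians, and to multiples of $g_0$. In particular,
$$\|S\phi\|_{L^2}^2=-\int\langle S\phi,\phi E_{g_0}\rangle .$$

By (7) and $\nabla_y f=G$,
$$(D_y\xi(0,0)\phi)[\kappa]=\int\langle S\phi,\kappa\rangle .$$
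Next, $X(0,y)$ is $u^{-4/(n-2)}$ times the trace-free part of $-2\mathrm{Ric}_g+\mathcal L_{W(g)}g$, where $g=u^{4/(n-2)}g_0$. The conformal variation of the Ricci tensor is a Hessian plus a multiple of $g_0$, and $W(g_0)=0$. So, modulo Lie derivatives of $g_0$ and multiples of $g_0$,
$$D_yX(0,0)\phi\equiv\tfrac8{n-2}\,\phi E_{g_0}.$$
Combining these identities,
$$(D_y\xi(0,0)\phi)\big[D_yX(0,0)\phi\big]=-\tfrac8{n-2}\|S\phi\|_{L^2}^2 .$$
This quadratic form on $K$ is negative definite, because $g_0$ is not static. Now write both differences in (9) as integrals of derivatives along the segment from $z$ to $y$. Continuity of the derivatives proves the claim.

**Step 3: construction of the flow.** The use of a sign such as (9) to exclude oscillations is inspired by Bressan, Cellina and Colombo [BCC].

Decrease $\rho$ so that $0$ is the only minimum point of $f(0,\cdot)$ on $\{|y|\le\rho\}$. Let
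$$\mathcal V(h)=\min_{|y|\le\rho}f(h,y),$$
and let $\mathcal M(h)$ be the set of minimum points. As $h\to0$, this set shrinks to $\{0\}$. By (4), we may therefore fix $T$ so small that, along every path $h[y]$, we have $\|h\|_m\le\rho$ and $\mathcal M(h)\subset\{|y|\le\rho/2\}$, and the same holds along limits of such paths. In particular, $G(h,\cdot)=0$ on $\mathcal M(h)$.

Divide $[0,T]$ into $j$ equal intervals $[t_i,t_{i+1})$. Define $y_j$ and $h_j=h[y_j]$ successively, taking $y_j$ on $[t_i,t_{i+1})$ to be a constant in $\mathcal M(h_j(t_i))$. Summing the inequalities $\mathcal V(h_j(t_{i+1}))\le f(h_j(t_{i+1}),y_j(t_i))$ gives
$$\mathcal V(h_j(T))-\mathcal V(0)\le\int_0^T\xi(h_j,y_j)[X(h_j,y_j)]\,dt .$$

By (4), a subsequence of $h_j$ converges uniformly in every $H^l$ to a Lipschitz path $h$. We may also assume that the measures $dt\otimes\delta_{y_j(t)}$ converge weakly to $dt\otimes\nu_t$, where the $\nu_t$ are probability measures. Since $0\le f(h_j,y_j)-\mathcal V(h_j)\le C/j$, the measure $\nu_t$ is supported in $\mathcal M(h(t))$ for a.e. $t$. Passing to the limit gives $\partial_th=\int X(h,z)\,d\nu_t(z)$ and
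$$\mathcal V(h(T))-\mathcal V(0)\le\int_0^T\!\!\int\xi(h,y)[X(h,y)]\,d\nu_t(y)\,dt. \tag{10}$$

The function $\mathcal V(h(t))$ is Lipschitz. For $y\in\mathcal M(h(t))$, the nonnegative function $\tau\mapsto f(h(\tau),y)-\mathcal V(h(\tau))$ vanishes at $\tau=t$. Hence, for a.e. $t$,
$$\tfrac d{dt}\mathcal V(h(t))=\xi(h,y)[\partial_th]\quad\text{for every }y\in\mathcal M(h(t)).$$
Integrating,
$$\mathcal V(h(T))-\mathcal V(0)=\int_0^T\!\!\iint\xi(h,y)[X(h,z)]\,d\nu_t(y)\,d\nu_t(z)\,dt. \tag{11}$$
Subtract (11) from (10), symmetrize in $y$ and $z$, and apply (9). This gives
$$0\le-\frac c2\int_0^T\!\!\iint|y-z|^2\,d\nu_t(y)\,d\nu_t(z)\,dt .$$
So $\nu_t=\delta_{y(t)}$ for a.e. $t$, and $h=h[y]$.

Change $y$ on a null set so that $y(t)\in\mathcal M(h(t))$ for every $t$. Then $y(t)\to y(0)=0$ and (6) holds. Proposition 5 gives a weak flow.

**Step 4: global minimizers.** Suppose $g_0$ is the only Yamabe minimizer in its class up to scaling. Then $(M,[g_0])$ is not the conformal round sphere. We use the standard compactness theorem (see [A]; it is also used in [LQZ1]): in this situation, if $\gamma_i\to g_0$ smoothly, then unit-volume Yamabe minimizers in $[\gamma_i]$ subconverge smoothly to a minimizer in $[g_0]$.

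Thus, for small $t$, any Yamabe minimizer in $[\gamma_{h(t)}]$ with scalar curvature $s$ has the form $g(h(t),z)$ with $|z|<\rho$. Since $f(h(t),y(t))\le f(h(t),z)$, formula (8) shows that $g(t)$ is also a Yamabe minimizer.

At a metric with $R_g=s$ we have $DJ_g(\kappa)=-\frac12\int\langle E_g,\kappa\rangle_g\,dv_g$. This functional annihilates Lie derivatives of $g$ and multiples of $g$. Hence
$$\tfrac d{dt}\mathcal V(h(t))=\xi(h,y)[X(h,y)]=\int|E_g|_g^2\,dv_g .$$
Since $\mathcal V=\frac sn\mathrm{Vol}$ and $Y=s\,\mathrm{Vol}^{2/n}$, the stated formula follows. ∎

## 5. Proof of Theorem 2

We use the o-minimality of globally subanalytic sets [DM]. This includes closure under first-order definitions, analytic cell decomposition, and the existence of one-sided limits of bounded subanalytic curves.

We also use Pawłucki's Puiseux theorem with parameters [P], in the following form. Let $z(\beta,t)$ be bounded, analytic and globally subanalytic on $U\times(0,\varepsilon)$, with $U$ open. Then, after replacing $U$ by a smaller open ball, $z(\beta,\tau^d)$ extends analytically across $\tau=0$ for some integer $d\ge1$.

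### Part (i)

The case $K=0$ is trivial. If $\dim K=1$, then $\Phi$ is either zero or of the form $cy^k+\cdots$ with $c\neq0$ and $k\ge2$. In both cases the definition gives $\Sigma=\{0\}$.

In general, $\Sigma$ is invariant under positive scaling, and it is subanalytic by its definition. It suffices to show that it contains no open ball $U$.

By Sard's theorem, the pairs $(\beta,t)$ with $t>0$ for which $t\beta$ is a critical value of $\Phi$ on $\{|y|\le r\}$ form a null set. Apply cell decomposition and shrink $U$. Over some $U\times(0,\varepsilon)$, the solutions of $\Phi(y)=t\beta$, $|y|\le r$, are then given by finitely many analytic subanalytic maps $z_j(\beta,t)$, possibly none.

Shrink $U$ again so that each $z_j(\beta,\tau^d)$ extends analytically to $\tau=0$, and so that each $z_j(\cdot,0)$ vanishes either identically or nowhere. For $\beta\in U$, a sequence as in the definition of regularity eventually lies on branches of the first kind. On those branches,
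$$tD\Phi(z_j)^{-1}=\partial_\beta z_j\to0\quad\text{as }t\to0,$$
locally uniformly in $\beta$. So every $\beta\in U$ is regular, and $U\not\subset\Sigma$.

### Part (ii)

**Step 1: rewriting (6).** For $t>0$ and $h=h[y]$, put
$$\beta[y](t)=-\Big(\int_0^1D_hG(\theta h(t),y(t))\,d\theta\Big)\Big[\frac1t\int_0^tX(h,y)\,d\tau\Big].$$
Then (6) is equivalent to
$$\Phi(y(t))=t\,\beta[y](t). \tag{12}$$

Write $|y|_t=\sup_{[0,t]}|y|$. The maps $D_hG:\mathcal U\to\mathcal L(H^{m-2},K)$ and $X:\mathcal U\to H^{m-2}$ are bounded and Lipschitz. So (4) and (7) give a constant $\Lambda\ge1$ with
$$|\beta[y](t)-b|\le\Lambda(t+|y|_t),\qquad|\beta[y](t)-\beta[\tilde y](t)|\le\Lambda|y-\tilde y|_t, \tag{13}$$
$$\|D_yG(h[y](t),y(t))-D\Phi(y(t))\|\le\Lambda t. \tag{14}$$

**Step 2: inverse branches.** Since $b$ is regular, there is $\delta\in(0,r)$ such that
$$t\|D\Phi(y)^{-1}\|\le\frac1{2\Lambda}\quad\text{if }0<t\le\delta,\ \ |y|\le\delta,\ \ |\Phi(y)/t-b|\le\delta. \tag{15}$$
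By cell decomposition, for small $t$ the solutions of $\Phi(y)=tb$, $|y|\le\delta$, form finitely many disjoint continuous curves. Each has a limit as $t\to0$. Let $z_1,\dots,z_N$ be those with limit $0$. After decreasing $\delta$, there are no others.

Put $\rho=\delta/(4\Lambda)$ and $\mathcal B=\{|\beta-b|\le\delta/2\}$. Choose a small $T\le\min(\rho,T_0)$ such that $|z_j(t)|+t/2\le\rho/2$ for $t\le T$.

Fix $t\in(0,T]$. By (15), a segment in $\mathcal B$ of length at most $\delta/2$ lifts through $\Phi/t$, starting from any preimage of its initial point with $|y|\le\rho$. Indeed, the lift has length at most $\rho$, so it stays in $\{|y|\le2\rho\}$.

Lifting the segments that start at $b$ gives maps $Z_j(t,\cdot):\mathcal B\to K$ with
$$\Phi(Z_j(t,\beta))=t\beta,\qquad Z_j(t,b)=z_j(t),\qquad\|\partial_\beta Z_j\|\le\frac1{2\Lambda}.$$
They are smooth in $\beta$ and jointly continuous, by dependence on parameters for ordinary differential equations. Lifting segments back to $b$ shows that every solution of $\Phi(y)=t\beta$ with $|y|\le\rho$ and $\beta\in\mathcal B$ equals $Z_j(t,\beta)$ for exactly one $j$.

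**Step 3: one solution on each branch.** Consider the complete metric space of measurable $y:[0,T]\to\{|y|\le\rho\}$ with $y(t)\to y(0)=0$, under the supremum norm. Define
$$(\mathcal T_jy)(t)=Z_j(t,\beta[y](t)),\qquad(\mathcal T_jy)(0)=0 .$$
By (13), $\beta[y](t)\in\mathcal B$ and
$$|(\mathcal T_jy)(t)|\le|z_j(t)|+\tfrac12(t+|y|_t),\qquad|\mathcal T_jy-\mathcal T_j\tilde y|_T\le\tfrac12|y-\tilde y|_T .$$
So $\mathcal T_j$ has a unique fixed point, and the same holds on every shorter interval. The fixed point is continuous, because $\mathcal T_j$ preserves continuity. Different $j$ give different germs, by the last sentence of Step 2.

Conversely, any weak flow satisfies $y(t)=Z_{j(t)}(t,\beta[y](t))$ for small $t>0$. This is impossible if $N=0$. If $N=1$, or if $y$ is continuous, then $j(t)$ is constant, so $y$ is one of the fixed points.

**Step 4: smoothness.** By (14) and (15), $D_yG$ is invertible along each fixed point for $t>0$. So, near any positive time, $y(t)$ is a smooth function of $h(t)$. Since $X$ is smooth from $H^l\times K$ to $H^{l-2}$ for all $l\ge m$, the equation $\partial_th=X(h,y)$ gives inductively all time derivatives of $h$ and $y$, in all Sobolev norms. Hence $\hat g$, $\varphi$ and $g$ are smooth for $t>0$. When $K=0$, this argument applies at $t=0$ too. We have shown that there are exactly $N$ classical flows.

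If $\deg g_0$ is defined, it equals $\sum_j\operatorname{sign}\det D\Phi(z_j(t))$, so $N\ge|\deg g_0|$. If $s>0$ and $g_0$ is a strict local minimizer, minimize $f(0,y)-t\langle b,y\rangle$ over a small ball. By Step 1 of Section 4, the minimum points tend to $0$ as $t\to0$. They solve $\Phi(y)=tb$, so $N\ge1$.

### Part (iii)

We have $|\Phi(y)|\ge c|y|^k$ near $0$. Suppose $y_i\to0$, $t_i\to0^+$ and $\Phi(y_i)/t_i\to b$. Then $t_i^{-1/k}y_i$ is bounded, and its limit points are roots of $P=b$. These roots are nondegenerate, so $t_i\|D\Phi(y_i)^{-1}\|=O(t_i^{1/k})$. Thus $b$ is regular.

Apply the implicit function theorem to $\tau^{-k}\Phi(\tau\psi)=\beta$ at $\tau=0$, $\beta=b$. It shows that the branches correspond bijectively to the roots $\psi_j$, and that
$$Z_j(t,\beta)=t^{1/k}\big(\psi_j+O(t^{1/k}+|\beta-b|)\big).$$
With (13), this gives $y(t)=t^{1/k}\psi_j+O(t^{2/k})$. The expansion of $g(t)$ follows from $u=1+y+O(|y|^2+t)$, $h=O(t)$ and $\varphi_t=\mathrm{id}+O(t)$. ∎

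## 6. Proof of Theorem 3

We first produce the required degeneracy for a model equation
$$-a\Delta_{\bar g}u+Vu-su^q=0,\qquad V<R_{\bar g}. \tag{16}$$
We then realize it geometrically by rapid oscillations of the metric. The principle that scalar curvature can be lowered by $C^0$-small perturbations is due to Lohkamp [L]. We need an explicit version with parameters and with control of the Ricci tensor. In this section the background metric is $\bar g$.

**Step 1: models.** For $k=2,3$ we find a metric $\bar g$ and a simple eigenvalue $\lambda>0$ of $-\Delta_{\bar g}$, with eigenfunction $\phi$, such that:

- $s:=(n-1)\lambda<\min R_{\bar g}$;
- for $V=s$, the Lyapunov–Schmidt reduction of (16) at $u=1$ vanishes to order exactly $k$.

*The case $k=2$.* By the Gromov–Lawson construction [GL], $M\cong M\#S^n$ has a metric of positive scalar curvature containing a round cylindrical neck. Lengthening the neck keeps $\min R$ fixed and makes the first positive eigenvalue $\lambda$ tend to $0$. A small perturbation makes $\lambda$ simple [U]. As in (2), it remains to arrange that $\int\phi^3\ne0$.

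On a ball where $\phi>0$ and $d\phi\ne0$, write $\bar g=\eta^2+g^\perp$ with $\eta=d\phi/|d\phi|$. Let $\chi\ge0$ be a nonzero bump function supported there. Put
$$\alpha=1+\epsilon\chi,\qquad\varrho=-\frac{\operatorname{div}(\alpha\nabla\phi)}{\lambda\phi},\qquad\bar g_\epsilon=\frac\varrho\alpha\,\eta^2+(\varrho\alpha)^{1/(n-1)}g^\perp,$$
with $\varrho=1$ and $\bar g_\epsilon=\bar g$ outside the ball. Then $dv_{\bar g_\epsilon}=\varrho\,dv_{\bar g}$ and $\Delta_{\bar g_\epsilon}\phi=-\lambda\phi$. Moreover,
$$\int\phi^3\,dv_{\bar g_\epsilon}=\frac2\lambda\int\alpha\phi|\nabla\phi|^2\,dv_{\bar g}$$
is strictly increasing in $\epsilon$. So a suitable small $\epsilon$ works. We choose the sign of $\phi$ so that $\int\phi^3>0$.

*The case $k=3$.* Write $\mathbb{RP}^n\#\mathbb{RP}^n$ as the quotient of $(\mathbb R/2\pi\mathbb Z)\times S^{n-1}(\epsilon)$ by $(\theta,x)\mapsto(-\theta,-x)$. For small $\epsilon$, the eigenvalue $\lambda=1$ is simple, with $\phi=\cos\theta$, and $s=n-1<R_{\bar g}$. For $u=1+v(\theta)$, the left side of (16) divided by $a$ is
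$$-v''-v-\tfrac q2v^2-\tfrac{q(q-2)}6v^3+O(v^4).$$
The reduction gives $v=y\cos\theta+y^2\big(-\frac q4+\frac q{12}\cos2\theta\big)+O(y^3)$. The $\cos\theta$ component of the displayed expression is then $\frac{q(q+3)}{12}y^3+O(y^4)$, as required.

*Parameters.* Let $V_\tau=s+\tau_1\phi$ if $k=2$, and $V_\tau=s+\tau_1\phi+\tau_2$ if $k=3$. Here $\tau$ ranges over a small closed ball in $\mathbb R^{k-1}$. Let $\Psi(\tau,y)$ be the scalar reduction of (16) with $V=V_\tau$. Then $\partial_{\tau_1}\Psi(0,0)\ne0$.

If $k=3$ and $\tau_1=0$, equation (16) has a constant solution, at which its linearization acts on $\phi$ by $-(q-1)\tau_2$. So $\partial_{\tau_2}\Psi=0$ and $\partial_{\tau_2}\partial_y\Psi\neq0$ at the origin. In both cases, the map
$$(\tau,y)\longmapsto(\Psi,\partial_y\Psi,\dots,\partial_y^{k-1}\Psi) \tag{17}$$
vanishes at the origin, and its Jacobian there is triangular and invertible.

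**Step 2: oscillating metrics.** Fix a sign $\sigma=\pm1$. Choose coordinate balls $U_1,\dots,U_I$ and $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i^2=1$, such that $\chi_I\not\equiv0$ and $\sigma\phi>0$ on $U_I$. Let $x_i$ be a coordinate function on $U_i$. Since $n\ge3$, there is a smooth trace-free symmetric tensor $A_i$ on $U_i$ with
$$A_i(\nabla x_i,\cdot)=0,\qquad|A_i|^2|dx_i|^2=8 .$$
Choose constants $c_i>0$ with $c_i|dx_i|<c_j|dx_j|$ on $\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$ for $i<j$. Take $c_I$ so large that
$$\sigma\int\phi\,\Theta>0,\qquad\text{where }\ \Theta=(R_{\bar g}-s)\sum_ic_i^2\chi_i^2|dx_i|^2 .$$

For large integers $\omega$, set $g_{\omega,\tau}=\bar g+\kappa$, where
$$\kappa=\sqrt{R_{\bar g}-V_\tau}\ \sum_i\chi_iA_i\,\frac{\sin(\omega c_ix_i)}{\omega c_i}.$$
Uniformly in $\tau$, we have $\nabla^j\kappa=O(\omega^{j-1})$, $\operatorname{tr}\kappa=0$, $\operatorname{div}\kappa=O(\omega^{-1})$ and $\nabla\operatorname{div}\kappa=O(1)$. The Taylor expansions of the curvatures therefore give
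$$\mathrm{Ric}_{g_{\omega,\tau}}=-\tfrac12\Delta\kappa+O(1),$$
$$R_{g_{\omega,\tau}}=R_{\bar g}+\operatorname{div}\operatorname{div}\kappa+\langle\kappa,\Delta\kappa\rangle+\tfrac34|\nabla\kappa|^2-\tfrac12\nabla_l\kappa_{ij}\nabla^i\kappa^{lj}+O(\omega^{-1}).$$
The scalar curvature is thus uniformly bounded. It equals $R_{\bar g}-\frac14|\nabla\kappa|^2+O(\omega^{-1})$, plus the divergence of a vector field of size $O(\omega^{-1})$.

The phases $2c_ix_i$ and $c_ix_i\pm c_jx_j$, $i\ne j$, have no critical points on the relevant supports. By the Riemann–Lebesgue lemma, $|\nabla\kappa|^2\rightharpoonup4(R_{\bar g}-V_\tau)$. The same computation applies to $|\Delta\kappa|^2$. So, weakly-$*$ in $L^\infty$ as $\omega\to\infty$,
$$R_{g_{\omega,\tau_\omega}}\rightharpoonup V_\tau\ \text{ if }\tau_\omega\to\tau,\qquad\omega^{-2}|\mathrm{Ric}_{g_{\omega,\tau_\omega}}|^2\rightharpoonup\Theta\ \text{ if }\tau_\omega\to0. \tag{18}$$

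**Step 3: the degeneracy persists.** The Yamabe equation for $g_{\omega,\tau}$, with constant $s$, is $\mathcal F_{\omega,\tau}(u)=0$, where
$$\mathcal F_{\omega,\tau}(u)=u+(1-a\Delta_{g_{\omega,\tau}})^{-1}\big((R_{g_{\omega,\tau}}-1)u-su^q\big).$$
Define $\mathcal F_{\infty,\tau}$ in the same way from $\bar g$ and $V_\tau$. These maps are holomorphic on the ball $\|u-1\|_{C^1}<\frac12$ in $C^1(M;\mathbb C)$.

We claim that $\mathcal F_{\omega,\tau}\to\mathcal F_{\infty,\tau}$ uniformly in $(\tau,u)$. The metrics are bounded in $C^1$ and converge uniformly to $\bar g$. By the maximum principle and the $L^p$ estimates, the inverse operators are uniformly bounded from $L^\infty$ to $W^{2,p}$, for a fixed $p>n$.

Given any sequence $(\tau_\omega,u_\omega)$, pass to a subsequence on which $\tau_\omega$ converges and $u_\omega$ converges uniformly. By (18), the arguments of the inverse operators in $\mathcal F_{\omega,\tau_\omega}(u_\omega)$ and $\mathcal F_{\infty,\tau_\omega}(u_\omega)$ have the same weak-$*$ limit. Their images subconverge in $C^1$. Passing to the limit in divergence form shows that both limits solve the same uniquely solvable equation. This proves the claim.

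By Cauchy's estimates, the $u$-derivatives also converge on a smaller ball. We may therefore carry out the Lyapunov–Schmidt reduction for all large $\omega$ on a fixed neighbourhood, using the fixed projection onto $\mathbb R\phi$. This gives functions $u_\omega(\tau,y)$ and $\Psi_\omega(\tau,y)$, continuous in $\tau$ and holomorphic in $y$. They converge uniformly with all $y$-derivatives, and the limit of $\Psi_\omega$ is $\Psi/(1+a\lambda)$.

Apply Brouwer degree to (17). We obtain real points $(\tau_\omega,y_\omega)\to0$ such that $\Psi_\omega(\tau_\omega,\cdot)$ vanishes to order exactly $k$ at $y_\omega$. The corresponding solutions $u_\omega$ are smooth, bounded in $W^{2,p}$, and converge to $1$ in $C^1$. The metric
$$g_\omega=u_\omega^{4/(n-2)}g_{\omega,\tau_\omega}$$
has scalar curvature $s$. By conformal covariance, $\ker L_{g_\omega}$ is spanned by $\phi_\omega=\partial_yu_\omega/u_\omega$, and $\phi_\omega\to\phi$ uniformly.

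The multiplicity of $g_\omega$ is $k$. Indeed, for a one-dimensional kernel, the order of any Lyapunov–Schmidt reduction is the largest $j$ such that some curve through the solution, with nonzero velocity, solves the equation up to $O(\epsilon^j)$. This description does not depend on the projection or on the conformal background. By elliptic regularity, it does not depend on the function space either.

**Step 4: the sign.** The conformal change formula and the $W^{2,p}$ bound show that $E_{g_\omega}-\mathrm{Ric}_{g_{\omega,\tau_\omega}}$ is bounded in $L^2$. So (18) gives
$$\omega^{-2}\int\phi_\omega|E_{g_\omega}|_{g_\omega}^2\,dv_{g_\omega}\to\int\phi\,\Theta,\qquad\int\phi_\omega^3\,dv_{g_\omega}\to\int\phi^3 .$$
For large $\omega$, the first integral is nonzero and has sign $\sigma$. Now apply Theorem 2 to $g_\omega$.

If $k=2$, then by (2) there are exactly two classical flows for $\sigma=1$, and there is no weak flow for $\sigma=-1$. If $k=3$, the equation $P(\psi)=b$ has exactly one real root, and this root is nonzero. The flow is then unique and classical, with the $t^{1/3}$ expansion of Theorem 2(iii). ∎
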